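\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Localization for general weights]{Boundary localization for Monge--Amp\`ere equations with a general weight of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\quad
We determine the shape of the sections near $\p\Om$ for convex solutions of
$$\det D^2u=f\quad\text{in }\Om,\qquad f\sim w(d_{\p\Om}),$$
for a large class of doubling weights $w$, integrable or not. The class contains $t^{-\alpha}$ for all $0\le\alpha<n+1$ and the logarithmic perturbations of these powers. It also contains small positive powers, with no restriction on the oscillation of $f/w(d_{\p\Om})$. In particular we settle the borderline case $f\sim d_{\p\Om}^{-1}$, left open by Savin and Zhang. The proof rests on a decay estimate and does not use compactness.

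\section{Introduction}

We study the boundary behavior of convex Aleksandrov solutions to
\begin{equation}\label{eq}
\det D^2u=f,\qquad \lambda\,w(d)\le f\le\Lambda\,w(d)\quad\text{in }\Om.
\end{equation}
Here $\Om\subset\R^n$, $n\ge2$, is an open convex set, normalized so that $\operatorname{diam}\Om\le1$, and $d$ is the distance to $\p\Om$. The weight $w$ may blow up or vanish at $0$.

For $w\equiv1$, Savin \cite{S1} proved that the sections at a boundary point are equivalent to half-ellipsoids, provided that the boundary data separate quadratically from the tangent plane. This localization theorem underlies the boundary Schauder and $W^{2,p}$ estimates of \cite{S1,S2}. It was recently carried over to cost-generated equations with bounded density in \cite{JLLS}. For $w=t^\beta$ with $\beta>0$, Savin \cite{S3} proved localization when $f/d^\beta$ has small oscillation, and remarked that it can fail if this ratio is merely bounded.

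Savin and Zhang \cite{SZ} treated $w=t^{-\alpha}$. Their main theorem concerns $0<\alpha<1$ and $C^2$ domains. It shows that a boundary section of height $h$ has size $h^{1/2}$ in the tangential directions and $h^{1/(2-\alpha)}$ in the normal one. Le and Savin \cite{LS} deduced global $C^{1,\beta}$ and $W^{2,p}$ estimates from it. For $1<\alpha<2$, the maximal interior sections are described in \cite{SZ} by means of barriers. For $\alpha=1$, a maximal section of height $\bar h$ is only placed between two balls whose radii are different powers of $\bar h$, and it is suggested there that finding its shape probably requires finer information on the product $fd$. The growth of $u$ itself under singular right hand sides is studied, for example, in \cite{LM,Z,Gu}.

We prove a localization theorem for general weights, and find that no finer information is needed when $\alpha=1$. Let $w:(0,1]\to(0,\infty)$ be continuous with $w(1)=1$, and set
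$$M(t)=\Big(1+\int_t^1w\Big)^{1/n},\qquad H(t)=t^2w(t)M(t)^{1-n},\qquad R(t)=\Big(\frac{H(t)}{M(t)}\Big)^{1/2}.$$
At distance $t$ from the boundary, $M$ will be the size of the tangential second derivatives, $H$ the height of a maximal section, and $R$ its tangential width. We call $w$ \emph{admissible} if, for some $A\ge1$ and $\gamma\in(0,1)$,
\begin{equation}\label{adm}
H(s)\le A\Big(\frac st\Big)^\gamma H(t),\qquad w(t)\le A\,\frac ts\,w(s)\qquad\text{for }0<s\le t\le1.
\end{equation}
For $\kappa\in\R$, we say that $w$ satisfies $(D_\kappa)$ if there is a constant $A_\kappa$ with
$$w(t)\le A_\kappa(t/s)^\kappa w(s)\qquad\text{for }0<s\le t\le1.$$
For instance, if $w$ is nonincreasing and $t^\beta w(t)$ is nondecreasing for some $\beta<2$, then $w$ is admissible and satisfies $(D_0)$. With $L(t)=1+|\log t|$, the weights $t^{-\alpha}L^\beta$, $0\le\alpha<n+1$, $\beta\in\R$, are admissible and satisfy $(D_\kappa)$ for all $\kappa>-\alpha$.

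For $r,t>0$ and a sliding vector $\tau\in\R^{n-1}$ we write
$$\cE(r,t,\tau)=\{x=(x',x_n):\ r^{-2}|x'-\tau x_n|^2+t^{-2}x_n^2<1\}.$$
Our first theorem concerns integrable weights. In it, $S_h=\{x\in\overline\Om:u(x)<h\}$.

\begin{thm}\label{T1}
Let $w$ be admissible with $\int_0^1w<\infty$, and let $B_\rho(\rho e_n)\subset\Om\subset\{x_n>0\}$. Let $u\in C(\overline\Om)$ be a convex solution of \eqref{eq} with
$$\mu|x|^2\le u\le\mu^{-1}|x|^2\quad\text{on }\p\Om.$$
Assume that $x_{n+1}=0$ is the tangent plane at $0$: that is, $u\ge0$, and $u\ge mx_n$ fails for every $m>0$.

There is $\eps>0$, depending only on $n,\lambda,\Lambda,A,\gamma,\rho,\mu$ and $\int_0^1w$, such that the following holds if $w$ satisfies $(D_\eps)$. For $0<t\le c'$ and $h=t\int_0^tw$,
$$c'\cE\cap\overline\Om\subset S_h\subset C'\cE,\qquad \cE=\cE(h^{1/2},t,\tau),$$
for some $\tau$ with
\begin{equation}\label{slide}
|\tau|\le C'\int_t^1\frac{R(s)}{s^2}\,ds.
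\end{equation}
If $(D_\kappa)$ holds for some $\kappa<0$, then one can take $\tau=0$, and near the origin
$$c'\Big(|x'|^2+x_n\int_0^{x_n}w\Big)\le u(x)\le C'\Big(|x'|^2+x_n\int_0^{x_n}w\Big).$$
The constants $c',C'$ depend on the quantities above and on $w$.
\end{thm}

For $w=t^{-\alpha}$, $0<\alpha<1$, this gives the main theorem of \cite{SZ}, with $\p\Om\in C^2$ replaced by an interior ball at the single point $0$. For $w\equiv1$ it gives the conclusion of \cite{S1}, including the bound $|\tau|\le C'|\log h|$. It also reaches the edge of integrability: for $w=t^{-1}L^{-2}$ we get $u\sim|x'|^2+x_n/L(x_n)$.

Since $\eps$ does not depend on $A_\eps$, the theorem covers vanishing weights such as $1/L$. It also covers $w=t^\beta$ for $0<\beta\le\eps$, because $A$, $\gamma$ and $\int_0^1w$ are uniform for $\beta\in[0,1]$. Thus for \emph{every} ratio $\Lambda/\lambda$ localization persists for some positive powers. Larger positive powers are not covered, in agreement with the remark in \cite{S3} quoted above.

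When $w$ is not integrable the gradient blows up at $\p\Om$, and we consider instead
$$S_h(y)=\{x\in\overline\Om:\ u(x)<u(y)+\nabla u(y)\cdot(x-y)+h\},\qquad y\in\Om,$$
where $\nabla u(y)$ is any subgradient. The \emph{maximal section} at $y$ is $S_{\bar h}(y)$, with $\bar h$ the largest height for which it lies in $\Om$.

\begin{thm}\label{T2}
Let $w$ be admissible with $\int_0^1w=\infty$, and let $\Om$ be uniformly convex with $\p\Om\in C^2$. Let $u\in C(\overline\Om)$ be a convex solution of \eqref{eq} with $u=\varphi$ on $\p\Om$, where $\varphi\in C^{1,1}(\overline\Om)$.

There is $\eps>0$, depending only on $n,\lambda,\Lambda,A,\gamma,\Om$ and $\|\varphi\|_{C^{1,1}}$, such that the following holds if $w$ satisfies $(D_\eps)$. Let $t=d(y)\le c'$, and choose coordinates in which $S_{\bar h}(y)$ touches $\p\Om$ at $0$ and $\Om\subset\{x_n>0\}$. Then
$$c'H(t)\le\bar h\le C'H(t),\qquad c'M(t)\le-u_n(y)\le C'M(t),$$
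$$y+c'\cE\subset S_{\bar h/2}(y)\subset S_{\bar h}(y)\subset y+C'\cE,\qquad\cE=\cE(R(t),t,\tau),$$
where $\tau$ satisfies \eqref{slide}. Moreover $c't\le d\le C't$ in $S_{\bar h/2}(y)$. If $(D_\kappa)$ holds for some $\kappa<0$, one can take $\tau=0$. The constants $c',C'$ depend on the quantities above and on $w$.
\end{thm}

For powers, Theorem \ref{T2} covers $1\le\alpha<n+1$. For $\alpha\ge n+1$ there is no solution (see the remark after Lemma \ref{barriers}). At the borderline we obtain the following, where $\sim$ between symmetric matrices means comparability as quadratic forms.

\begin{cor}\label{C1}
Let $\Om$ and $\varphi$ be as in Theorem \ref{T2}, and write $L=L(d)$.
\begin{enumerate}
\item[(i)] Let $\lambda/d\le\det D^2u\le\Lambda/d$ and $u=\varphi$ on $\p\Om$. Near $\p\Om$, the maximal section at a point has height comparable to $d\,L^{\frac1n-1}$. It is equivalent to the ellipsoid with tangential semi-axes $(d/L)^{1/2}$ and normal semi-axis $d$. If in addition $d\cdot\det D^2u$ is H\"older continuous in $\overline\Om$, then
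$$D^2u\sim L^{\frac1n}\Big(\mathrm{Id}+\frac{\nabla d\otimes\nabla d}{d\,L}\Big)\quad\text{near }\p\Om.$$
\item[(ii)] If $\det D^2u=|u|^{-1}$ in $\Om$ and $u=0$ on $\p\Om$, then
$$D^2u\sim L^{\frac1{n+1}}\Big(\mathrm{Id}+\frac{\nabla d\otimes\nabla d}{d\,L}\Big)\quad\text{near }\p\Om.$$
\end{enumerate}
\end{cor}

Part (ii) is the endpoint of the family $\det D^2u=|u|^{-\alpha}$, $0<\alpha<1$, studied in \cite{LS}. It requires a weight that is not a power.

The localization proofs in \cite{S1,S3,SZ} use compactness. We show instead that a section tangent to $\p\Om$ at $0$ lies in a wedge $|e\cdot x'-bx_n|\le qx_n+\delta$, and that lowering the slope of the section reduces $q$ by a fixed factor. The idea of improving a wedge by a barrier comes from \cite[Lemma 5.4]{S1} and \cite[Lemma 4.1]{SZ}, where it is applied to a limiting solution to reach a contradiction. The geometric decay we obtain is in the spirit of Krylov's boundary estimate \cite{K}. We also borrow the normalization by slidings and the volume estimates from \cite{S1,SZ}, and the parametrization of sections by their slope from \cite{S2,LS}.

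In Section 2 we fix notation and state Theorem \ref{T3}, from which both theorems follow. Its proof occupies Sections 3 and 4. Theorem \ref{T1} is deduced in Section 5, and Theorem \ref{T2} and Corollary \ref{C1} in Section 6.

\section{Statement of main results}

We treat two cases together.

\emph{Case I.} The hypotheses of Theorem \ref{T1} hold.

\emph{Case II.} The hypotheses of Theorem \ref{T2} hold. We place the origin at an arbitrary boundary point, so that $B_\rho(\rho e_n)\subset\Om\subset\{x_n>0\}$ with $\rho=\rho(\Om)$. We subtract an affine function from $u$ and $\varphi$ so that $|\varphi|\le C|x|^2$.

Constants are \emph{universal} if they depend only on the quantities on which $\eps$ is allowed to depend. They are denoted by $c,C,c_i,C_i$. Constants $c',C'$ may depend on $w$ as well, and $a\sim b$ means $c'b\le a\le C'b$. Condition $(D_\eps)$ is not assumed before Proposition \ref{width}.

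In both cases $d(x)\ge\rho-|x-\rho e_n|$, and therefore
\begin{equation}\label{ball}
x_n-\frac{|x|^2}{2\rho}\le d(x)\le x_n\quad\text{in }\overline\Om.
\end{equation}

We use John's lemma, Aleksandrov's maximum principle and the comparison principle; see \cite{G}. The last is applied mostly in the following form. Let $D\subset\Om$ be open and convex, and let $v\in C(\overline D)$ be convex with $v\le u$ on $\p D$. If $\det D^2v\ge f$ a.e.\ in the set $\{u<v\}$, then $v\le u$ in $D$. Here $D^2v$ is the pointwise Hessian, which suffices because the Monge--Amp\`ere measure of $v$ dominates $\det D^2v\,dx$. We call such a $v$ a \emph{lower barrier}.

For $m\in\R$ set
$$u_m=u-mx_n,\qquad Z_m=\{x\in\overline\Om:u_m<0\},\qquad h_m=-\min_{\overline\Om}u_m,\qquad T_m=\sup_{Z_m}x_n.$$
These increase with $m$ (apart from $u_m$), and $h_m$ is continuous in $m$. In Case I let $m_*=0$ and $m_0=\mu\rho$. In Case II let $m_*=-\infty$, and let $m_0$ be a large negative universal constant, fixed in Lemma \ref{barriers}. For $m_*<m\le m_0$, the set $Z_m$ will be a maximal section tangent to $\p\Om$ at $0$. We denote its center of mass by $x^*$ and put $\tau_m=(x^*)'/x^*_n$.

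\begin{thm}\label{T3}
There is a universal $\eps>0$ such that the following holds if $w$ satisfies $(D_\eps)$. Let $m_*<m\le m_0$ and $T=T_m$, and let $y$ be a minimum point of $u_m$. Then $h_m\sim H(T)$, and with $\cE=\cE(R(T),T,\tau_m)$,
$$y+c'\cE\subset\{u_m<-h_m/2\}\subset\{d\ge c'T\},\qquad\{u_m\le h_m\}\subset C'\cE.$$
Moreover $|\tau_m|\le C'\int_{T/2}^1R(s)s^{-2}\,ds$. If $(D_\kappa)$ holds for some $\kappa<0$, then $|\tau_m|\le C'R(T)/T$, so that $\tau_m$ may be replaced by $0$ in $\cE$.
\end{thm}

\section{Proof of Theorem \ref{T3} (I)}

We begin with the weight. Put
$$\cM(t)=\int_0^tM,\qquad Q(t)=\frac{R(t)}t=\Big(\frac{w(t)}{M(t)^n}\Big)^{1/2}.$$

\begin{lem}\label{weight}
Let $0<s\le t\le1$.
\begin{enumerate}
\item[(i)] $H(t)\le CtM(t)$, that is, $R(t)^2\le Ct$. The functions $w,M,H,R$ are doubling: each varies by at most a universal factor on $[t/2,t]$.
\item[(ii)] $\cM(s)\le C(s/t)^\gamma\,tM(t)$, and $\cM(r)\le rM(t)+CH(t)$ for all $r\in[0,1]$.
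\item[(iii)] If $s\ge\delta R(t)^2$, then $w(s)\le C(\delta)(s/t)^{\gamma-2}w(t)$.
\item[(iv)] If $(D_\kappa)$ holds with $-1<\kappa\le1$, then $Q(t)\le C'(t/s)^{\kappa/2}Q(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $-M'(t)=H(t)/(nt^2)$. For $t\le1/2$, integration over $[t,2t]$ and \eqref{adm} give $M(t)\ge cH(t)/t$. For $t\ge1/2$ the same bound follows from $H(t)\le AH(1)=A$. Integration over $[s,t]$ gives
\begin{equation}\label{Ms}
M(s)-M(t)\le CH(t)\,t^{-\gamma}s^{\gamma-1}\le C(t/s)^{1-\gamma}M(t).
\end{equation}
So $M$ is doubling, and (ii) follows by integrating \eqref{Ms} in $s$. Next, by \eqref{adm},
$$w(s)=H(s)M(s)^{n-1}s^{-2}\le A(s/t)^{\gamma-2}\big(M(s)/M(t)\big)^{n-1}w(t).$$
With the second inequality in \eqref{adm}, this shows that $w$ is doubling, and (i) follows. It also gives (iii), since for $s\ge\delta R(t)^2$ we have $M(s)-M(t)\le CH(t)/s\le CM(t)/\delta$. Finally, $(D_\kappa)$ gives
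$$Q(s)^{-2}=\frac{M(t)^n+\int_s^tw}{w(s)}\le C'(t/s)^\kappa\big(Q(t)^{-2}+t\big),$$
and $t\le CQ(t)^{-2}$ by (i).
\end{proof}

The next lemma contains all the information about the boundary data that the iteration needs.

\begin{lem}\label{barriers}
Let $m_*<m\le m_0$. Then $Z_m\ne\emptyset$, and with $T=T_m$, $M=M(T)$, $H=H(T)$,
\begin{align}
&cM|x|^2\le u_m\le CM|x|^2&&\text{on }\p\Om,\label{P1}\\
&u_m\ge cM|x|^2-C(Md+H)&&\text{in }\overline\Om,\label{P2}\\
&x_n/T\le C(d/T)^\gamma&&\text{in }Z_m.\label{P3}
\end{align}
Moreover $T_{m_0}\ge c'$. In Case II we also have $cM\le|m|\le CM$.
\end{lem}

\begin{proof}
\emph{Case I.} Here $1\le M\le C$, and $Z_m\neq\emptyset$ by the definition of the tangent plane. For $\delta>0$ and $0<t\le1$ let
$$v_{\delta,t}=\delta|x|^2-\Lambda(2\delta)^{1-n}\int_0^{d(x)}\!\!\int_s^tw(r)\,dr\,ds.$$
The function $d$ is concave and $|\nabla d|=1$ a.e. Hence $v_{\delta,t}$ is convex on every convex subset of $\{d\le t\}$, and there
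$$D^2v_{\delta,t}\ge2\delta\,\mathrm{Id}+\Lambda(2\delta)^{1-n}w(d)\,\nabla d\otimes\nabla d,\qquad\det D^2v_{\delta,t}\ge\Lambda w(d)\quad\text{a.e.}$$
Thus $v_{\mu,1}$ is a lower barrier for $u$ in $\Om$, and $u\ge\mu|x|^2-Cd$. By \eqref{ball} and $m\le\mu\rho$,
$$u_m\ge\tfrac\mu2|x|^2-Cd.$$
This gives \eqref{P1} and \eqref{P2}. It also shows that $|x|^2\le C_0d$ in $Z_m$. Hence $x_n\le Cd\le CT$ there, and \eqref{P3} follows.

Now take $m=m_0$. The function $v_{\delta,T}-C_0\delta x_n$ is nonpositive in $Z_m$, so it is a lower barrier for $u_m$ in $Z_m$. Therefore
$$u\ge\Big(m_0-C_0\delta-\Lambda(2\delta)^{1-n}\int_0^Tw\Big)x_n\quad\text{in }\overline\Om.$$
The coefficient of $x_n$ cannot be positive. Choosing $\delta=m_0/(2C_0)$ we get $\int_0^Tw\ge c$, so $T\ge c'$.

\emph{Case II.} Let $N$ be the Minkowski functional of $\Om$ centered at $\rho e_n$, and let $\tilde d=1-N$. Then $\rho\tilde d\le d\le\tilde d$. The function $\psi=N^2-1$ is uniformly convex and vanishes on $\p\Om$. Fix $C_0$ such that $C_0\psi\pm\varphi$ are convex.

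Away from the center, $D^2N$ vanishes in the radial direction, and its other eigenvalues are comparable to $1/N$. So, for convex increasing $G$, the determinant $\det D^2G(N)$ is comparable to $G''(G')^{n-1}N^{1-n}$, with universal constants. Let $M_1(s)=(\int_s^{1/2}w)^{1/n}$ for $s\le1/2$ and $M_1(s)=0$ for $s\ge1/2$, and put
\begin{equation}\label{V}
V^-=-\int_0^{\tilde d}M,\qquad V^+=-\int_0^{\tilde d}M_1.
\end{equation}
Both functions are convex and vanish on $\p\Om$. We have $\det D^2V^-\ge cw(d)$ a.e. The function $V^+$ is $C^2$ in $\{N>1/2\}$ and has zero gradient in $\{N\le1/2\}$, so its Monge--Amp\`ere measure is at most $Cw(d)\,dx$. By comparison,
$$\varphi+C_0\psi+CV^-\le u,\qquad u-\varphi+C_0\psi\le cV^+.$$
Since $1\le M\le M_1+C$, we conclude that
\begin{equation}\label{two}
\varphi-C\cM(d)\le u\le\varphi+Cd-c\,d\,M(d).
\end{equation}
In particular,
\begin{equation}\label{axis}
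u(te_n)\le Ct-c\,tM(t)\quad\text{for }0<t\le\rho.
\end{equation}
As $M(0+)=\infty$, every $Z_m$ is nonempty. By uniform convexity $|x|^2\le Cx_n$ in $\overline\Om$. So if $|m_0|$ is large, \eqref{two} gives
\begin{equation}\label{low}
u_m\ge\tfrac12|m|x_n-C\cM(d).
\end{equation}
By Lemma \ref{weight}(ii), it follows that
\begin{equation}\label{mx}
|m|x_n\le C(d/T)^\gamma\,TM\quad\text{in }Z_m.
\end{equation}
Letting $x_n\to T$ we find $|m|\le CM$. Hence $T\le\rho$ if $|m_0|$ is large. Since $u_m(Te_n)\ge0$, \eqref{axis} gives $cM\le|m|+C\le2|m|$.

Now \eqref{P1} follows from \eqref{ball} and \eqref{low}, \eqref{P2} from \eqref{low} and Lemma \ref{weight}(ii), and \eqref{P3} from \eqref{mx}. Finally, $M(T_{m_0})\le C|m_0|$ gives $T_{m_0}\ge c'$.
\end{proof}

\noindent\emph{Remark.} The comparison with $V^+$ used only that $w$ is doubling. Apply it with the weights $\min\{t^{-\alpha},k\}$ and let $k\to\infty$. If $\alpha\ge n+1$, then $V^+\to-\infty$. So in Case II no solution exists for such powers.

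\medskip
We now fix $m\in(m_*,m_0]$ and write $Z,h,T,\tau$ for $Z_m,h_m,T_m,\tau_m$, and $M,H,R$ for $M(T),H(T),R(T)$. By \eqref{P1}, $Z$ is an open convex subset of $\Om$, $0\in\p Z$, and $u_m=0$ on $\p Z$. Let $y$ be a minimum point of $u_m$. By convexity,
$$\hat Z:=\{x\in\Om:u_m<h\}\subset y+2(Z-y).$$

We have $x_n^*\ge T/(n+1)$. By John's lemma there is an ellipsoid $J$ centered at $0$ with $x^*+J\subset Z\subset x^*+CJ$. Define
$$\xi=x'-\tau x_n,\qquad E=\{\xi\in\R^{n-1}:(\xi,0)\in J\}.$$
Since $0\in\overline Z$, we have $x^*\in CJ$. Together with $(\xi,0)=x-(x_n/x^*_n)x^*$, this gives
\begin{equation}\label{john}
x^*+E\times\{0\}\subset Z,\qquad\hat Z\subset\{\xi\in CE,\ 0<x_n<2T\},\qquad|J|\ge cT|E|.
\end{equation}
For unit vectors $e\in\R^{n-1}$ put
$$W(e)=\sup_{\xi\in E}e\cdot\xi,\qquad W=\max_eW(e),\qquad\ell=(h/M)^{1/2}.$$
Our main task is to prove $W\le C'R$.

\begin{prop}\label{basic}
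The following estimates hold.
\begin{enumerate}
\item[(a)] $|\tau|^2T\le C$ and $\ell^2\le CT$.
\item[(b)] $w(T)\,T^2|E|^2\le Ch^n$.
\item[(c)] $W(e)\ge c\ell$ for all $e$, and $H/h\le C\ell^2/W^2$. In particular $h\ge cH$ and $\ell\ge cR$.
\item[(d)] There are $c_1,C_1$ with the following property. If $x$ lies in the closure of $\hat Z$ and $u_m(x)<c_1M|\xi|^2-C_1H$, then $x\in\Om$ and $w(d(x))\le Cw(T)(x_n/T)^{\gamma-2}$.
\item[(e)] $h\le CH\,(W/R)^{2(n-1)/n}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In $Z$ we have $d\le T$. So \eqref{P2} and Lemma \ref{weight}(i) give $|x|^2\le CT$ in $Z$, and $h\le CMT$.

(b) By \eqref{P3}, $\sup_Zd\ge cT$. Since $d$ is concave and positive in $Z$, it follows that $cT\le d\le T$ in $x^*+\frac12J$. On this ellipsoid $f\ge cw(T)$ and $-h\le u_m\le0$. Comparison with a quadratic polynomial gives $h^n\ge cw(T)|J|^2$.

(c) Let $r=c\ell$ with $c$ small. There is a point $x=(re,x_n)\in\p\Om$ with $0\le x_n\le r^2/\rho$. By \eqref{P1} it lies in the closure of $\hat Z$. By (a), it satisfies $e\cdot\xi\ge r-|\tau|r^2/\rho\ge r/2$. So \eqref{john} gives $W(e)\ge c\ell$, and hence $|E|\ge cW\ell^{n-2}$. Insert this in (b) and use $w(T)T^2=HM^{n-1}$ to get $HW^2/\ell^2\le Ch$.

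(d) By (a) and \eqref{ball}, in the closure of $\hat Z$ we have
$$|\xi|^2\le2|x|^2+Cx_n\le C(|x|^2+d).$$
So for suitable $c_1,C_1$, \eqref{P2} implies
$$u_m\ge c_1M|\xi|^2-C_1H+\big[cM|x|^2+H-CMd\big].$$
At the given point the bracket is negative, so $d\ge c(|x|^2+R^2)>0$. By \eqref{ball}, $cx_n\le d\le2T$. Now apply Lemma \ref{weight}(iii), or the doubling of $w$ if $d>T$.

(e) Let $h_1=H(W/R)^{2(n-1)/n}$. Then $h_1^n=w(T)T^2W^{2(n-1)}$, and $h_1\ge cH$ by (c). Choose $C_0$ with $|\xi|\le C_0W$ in $Z$, and consider the convex function
$$v=Kh_1\Big(\frac{|\xi|^2}{C_0^2W^2}-1-\Big(\frac{x_n}T\Big)^\gamma\Big)-C_1H.$$
It satisfies $v\le-C_1H$ in $Z$, so (d) applies in $\{u_m<v\}$. Also $\det D^2v=cK^nw(T)(x_n/T)^{\gamma-2}$. For a large universal $K$, $v$ is therefore a lower barrier for $u_m$ in $Z$. Hence $h\le2Kh_1+C_1H\le Ch_1$.
\end{proof}

Since $Z_m$ and $h_m$ are monotone, we record that
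\begin{equation}\label{Tzero}
T_m\to0\quad\text{as }m\to m_*.
\end{equation}
In Case I this follows from $cH(T_m)\le h_m\le m$, and in Case II from $M(T_m)\ge c|m|$.

\section{Proof of Theorem \ref{T3} (II)}

Keep $m$ fixed, and fix a unit vector $e\in\R^{n-1}$. Choose a linear map $P$ with $PB_1=E$. Since $|P^Te|=W(e)$, after composing $P$ with an orthogonal map we may assume that $e\cdot Pz=W(e)z_1$. We use the normalized variables
$$z=P^{-1}\xi,\qquad s=x_n/T,\qquad U(z,s)=u_m(x)/h,$$
and keep the names $Z$, $\hat Z$ for the images of these sets. In $\hat Z$ we have $|z|\le C$ and $0<s<2$. Set
$$\sigma=\ell^2/W(e)^2\le C.$$

By Proposition \ref{basic}(b), $\det D^2U\le Cf/w(T)$. By part (c), $H/h\le C\sigma$ and
$$\frac{M|\xi|^2}h=\frac{|\xi|^2}{\ell^2}\ge\max\Big\{c|z|^2,\frac{z_1^2}\sigma\Big\},\qquad\text{while}\qquad\frac{z_1^2}\sigma\ge|z_1|-\sigma.$$
So part (d) takes the following form. There are universal $c_2,C_2$ such that, in the closure of $\hat Z$,
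\begin{equation}\label{star}
U<c_2(|z_1|+|z|^2)-C_2\sigma\quad\Longrightarrow\quad x\in\Om\ \text{ and }\ \det D^2U\le C_2s^{\gamma-2}.
\end{equation}

\begin{lem}\label{lip}
In $\hat Z$ we have $U\ge c(|z_1|+|z|^2)-C(s+\sigma)$.
\end{lem}

\begin{proof}
For $s\ge0$ define
$$F(z_1,s)=r-s^\gamma r^{1-\gamma}+r^{1+\gamma},\qquad r=|z_1|+s.$$
The right hand side is convex in $(r,s)$ and increasing in $r$ on $\{r\ge s\}$. Hence $F$ is convex. The first two terms are homogeneous of degree one in $(r,s)$, so their Hessian has zero determinant. Therefore, for $z_1\neq0$ and $s>0$,
$$\det D^2F=\gamma(1-\gamma)s^{\gamma-2}r^{1-\gamma}\cdot\gamma(1+\gamma)r^{\gamma-1}=\gamma^2(1-\gamma^2)s^{\gamma-2}.$$
Since $s^\gamma r^{1-\gamma}\le\gamma s+(1-\gamma)r$, we have $F\ge\gamma|z_1|$. Also $F(z_1,Ks)\le C(|z_1|+K^2s)$ in $\hat Z$ for every $K\ge1$. Let
$$v=c_3\Big(F(z_1,Ks)+\sum_{i=2}^{n-1}z_i^2\Big)-K^2s-C_2\sigma.$$
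If $c_3$ is small, independently of $K$, then
$$v\le\min\{1,\ c_2(|z_1|+|z|^2)-C_2\sigma\}\quad\text{in }\hat Z.$$
At a point of $\p\hat Z$, either $U=1$ or $x\in\p\Om$. By \eqref{star}, $v\le U$ in both cases. Again by \eqref{star}, $\det D^2U\le C_2s^{\gamma-2}$ in $\{U<v\}$. On the other hand, $\det D^2v=cK^\gamma s^{\gamma-2}$ a.e. So for a large universal $K$ we get $U\ge v$. The lemma follows, since $z_1^2\le C|z_1|$.
\end{proof}

We say that $Z_m$ \emph{has the wedge} $(q,\delta)$ in the direction $e$ if, for some $b\in\R$,
$$|e\cdot x'-bx_n|\le qx_n+\delta\quad\text{in }Z_m.$$
In $Z$, Lemma \ref{lip} gives $|z_1|\le C(s+\sigma)$, and $W(e)\sigma\le C\ell$. So for some $C_3\ge1$,
\begin{equation}\label{first}
Z_m\ \text{has the wedge}\ \big(C_3W(e)/T,\ C_3\ell\big).
\end{equation}
Conversely, by the first inclusion in \eqref{john},
\begin{equation}\label{conv}
\text{if $Z_m$ has the wedge $(q,\delta)$, then}\quad W(e)\le qT+\delta.
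\end{equation}

Define
$$m^-=m-\frac h{2T}.$$
The set $Z_{m^-}=\{U<-s/2\}$ contains $\{U<-1/2\}$, and hence it contains $y+\frac12(Z-y)$. Thus
\begin{equation}\label{half}
m^->m_*,\qquad T/2\le T_{m^-}\le T.
\end{equation}
The next lemma is the key step.

\begin{lem}\label{improve}
There is a universal $\eta\in(0,1/2]$ with the following property. If $Z_m$ has the wedge $(q,\delta)$ in the direction $e$, with $q>0$ and $\delta\ge\ell$, then $Z_{m^-}$ has the wedge $((1-\eta)q,C\delta)$ in that direction.
\end{lem}

\begin{proof}
Recall that $Z_{m^-}\subset Z$. If $qT\ge2C_3W(e)$, the conclusion follows from \eqref{first}. If $\delta\ge qT$, then $Z$ has the wedge $(0,2\delta)$. So we may assume that neither holds. Put
$$\zeta=\frac{e\cdot x'-bx_n}{qT},\qquad\theta=\frac\delta{qT}<1,\qquad p=s+\theta.$$
Then $|\zeta|\le p\le2$ in $Z$. Moreover $\zeta$ is a linear function of $(z,s)$, and
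$$\frac{\p\zeta}{\p z_1}=\frac{W(e)}{qT}\ge c,\qquad\theta\ge\frac{c\,\ell}{W(e)}=c\sqrt\sigma\ge c\sigma.$$
By Lemma \ref{lip}, there is a universal $C_4$ such that $C_2\sigma\le C_4\theta$ and
$$|z|^2+p^{1+\gamma}\le C_4p,\qquad U\ge-C_4p\qquad\text{in }Z.$$
Consider the convex function
$$v=K\Big(\frac{\zeta^2}p-p\Big)+\frac{|z|^2+p^{1+\gamma}}{4C_4}-\frac p4-2C_4\theta.$$
We have $v\le-2C_4\theta$ in $Z$. In particular $v\le U$ on $\p Z$. In $\{U<v\}$ we have $-C_4p\le U<-2C_4\theta$. Thus $p<2s$ there, and \eqref{star} gives
$$\det D^2U\le4C_2\,p^{\gamma-2}\quad\text{in }\{U<v\}.$$
On the other hand,
$$D^2v=D+\frac{2K}p\,\omega\otimes\omega,\qquad D=\frac1{4C_4}\operatorname{diag}\big(2,\dots,2,\gamma(1+\gamma)p^{\gamma-1}\big),\qquad\omega=\nabla\zeta-\frac\zeta p\nabla p.$$
The first component of $\omega$ is $\omega_1=\p\zeta/\p z_1\ge c$. Therefore
$$\det D^2v=\det D\,\Big(1+\frac{2K}p\,\omega\cdot D^{-1}\omega\Big)\ge cp^{\gamma-1}\cdot\frac Kp\,\omega_1^2\ge cKp^{\gamma-2}.$$
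We fix a universal $K\ge1$ so large that $v$ is a lower barrier for $U$ in $Z$.

In $Z_{m^-}$ we then have $v\le U<-s/2=-(p-\theta)/2$, which gives
$$K\Big(\frac{\zeta^2}p-p\Big)\le-\frac p4+C\theta,\qquad\text{so}\qquad\zeta^2\le\Big(1-\frac1{4K}\Big)p^2+C\theta p.$$
Define $\eta$ by $(1-\eta)^2=1-1/(4K)$. Then $|\zeta|\le(1-\eta)s+C\theta$ in $Z_{m^-}$. Multiplying by $qT$ finishes the proof.
\end{proof}

From now on we take $\eps=\eta$ and assume $(D_\eps)$. We write $W_m$, $\ell_m$ to show the dependence on $m$.

\begin{prop}\label{width}
For all $m\in(m_*,m_0]$ we have $W_m\le C'R(T_m)$.
\end{prop}

\begin{proof}
Let $m_{j+1}=m_j^-$, starting from $m_0$, and abbreviate the index $m_j$ to $j$. Then $m_j\to m_*$. Indeed, if the limit were $\bar m>m_*$, every step would have length at least $h_{\bar m}/2>0$. Put
$$X_j=W_j/R(T_j).$$
Since $T_0\ge c'$, we have $X_0\le C'$.

Fix $j\ge0$ and $k\ge1$. By \eqref{first}, $Z_j$ has the wedge $(C_3W_j/T_j,C_3\ell_j)$ in every direction. The quantity $\ell_m^2=h_m/M(T_m)$ is nondecreasing in $m$, so Lemma \ref{improve} can be applied $k$ times in succession. By \eqref{conv} we obtain
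$$W_{j+k}\le C_3(1-\eta)^k\,\frac{T_{j+k}}{T_j}\,W_j+C^{k+1}\ell_j.$$
By Proposition \ref{basic}(e),
$$\ell_j=R(T_j)\big(h_j/H(T_j)\big)^{1/2}\le CR(T_j)X_j^{(n-1)/n}.$$
By \eqref{half}, $T_{j+k}\ge2^{-k}T_j$. So Lemma \ref{weight} gives
$$R(T_j)\le C^kR(T_{j+k}),\qquad Q(T_j)\le C'2^{k\eps/2}Q(T_{j+k}).$$
Dividing by $R(T_{j+k})$, we find
$$X_{j+k}\le C'\big(2^{\eps/2}(1-\eta)\big)^kX_j+C^{k+1}X_j^{(n-1)/n},$$
with $C'$ independent of $k$. Since $2^{\eta/2}(1-\eta)<1$, we can fix $k\le C'$ such that the coefficient of $X_j$ is at most $1/4$. Young's inequality then gives
$$X_{j+k}\le\tfrac12X_j+C'.$$
Hence $X_j\le C'$ whenever $j$ is a multiple of $k$.

Any $m$ lies in $(m_{j+k},m_j]$ for such a $j$. Then $Z_m\subset Z_j$, so $W_m\le CW_j$ by \eqref{john}. Also $2^{-k}T_j\le T_m\le T_j$, and the claim follows from the doubling of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
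Propositions \ref{basic} and \ref{width} give $h_m\sim H(T)$ and $B_{cR}\subset E\subset B_{C'R}$. By \eqref{john}, $\{u_m\le h_m\}\subset C'\cE$.

Next we locate the center. If $m_*<\tilde m<m$, then $-h_m\le u_m<-(m-\tilde m)x_n$ in $Z_{\tilde m}$. Hence
\begin{equation}\label{gap}
(m-\tilde m)\,T_{\tilde m}\le h_m.
\end{equation}
By \eqref{Tzero}, $h_{\tilde m}\to0$ as $\tilde m\to m_*$, so we can choose $\tilde m$ with $h_{\tilde m}=h_m/4$. Then $H(T_{\tilde m})\ge c'H(T)$, and \eqref{adm} gives $T_{\tilde m}\ge c'T$. If $u_m(x)\le-h_m/2$, then
$$-h_m/4\le u_{\tilde m}(x)\le-h_m/2+(m-\tilde m)x_n.$$
So $x_n\ge T_{\tilde m}/4\ge c'T$ by \eqref{gap}, and $d(x)\ge c'T$ by \eqref{P3}. Consequently $\det D^2U\le C'$ in the set $\{U<-1/2\}$, which has diameter at most $C$. Since $U=-1$ at $y$, Aleksandrov's maximum principle shows that this set contains a ball of radius $c'$ around $y$. That is, $y+c'\cE\subset\{u_m<-h_m/2\}$.

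It remains to estimate $\tau_m$. By \eqref{half} and \eqref{Tzero} applied to the sequence $m_j$,
\begin{equation}\label{dyadic}
\text{for each $0<t\le T_{m_0}$ there is $m\in(m_*,m_0]$ with }t\le T_m<2t.
\end{equation}
Suppose that $\tilde m<m$ and $T_{\tilde m}\ge T_m/4$. The center of mass of $Z_{\tilde m}$ lies in $Z_m\subset C'\cE$, and so
$$|\tau_{\tilde m}-\tau_m|\le C'Q(T_m).$$
Apply this along the slopes given by \eqref{dyadic} for $t=2T,4T,\dots$, as long as $t\le T_{m_0}$. The chain ends at a slope whose section reaches height $x_n\ge T_{m_0}/2\ge c'$. There the sliding is bounded by $C'$, by Proposition \ref{basic}(a). Summing,
$$|\tau_m|\le C'\int_{T/2}^1Q(s)\,\frac{ds}s.$$
If $(D_\kappa)$ holds with $\kappa<0$, we may assume $\kappa>-1$. Lemma \ref{weight}(iv) then bounds the integral by $C'Q(T)=C'R(T)/T$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We are in Case I, so $1\le M\le C$. Let $I(t)=\int_0^tw$. We first show that
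\begin{equation}\label{mI}
m\sim I(T_m)\qquad\text{for }0<m\le m_0.
\end{equation}
Iterate the map $m\mapsto m^-$ starting from $m$, and let $h_j,T_j$ be the quantities along this sequence, which tends to $0$. By Proposition \ref{basic}(c) and \eqref{half},
$$m=\sum_j\frac{h_j}{2T_j}\ge c\sum_jT_jw(T_j)\ge c\sum_j\int_{T_{j+1}}^{T_j}w=cI(T_m).$$
For the reverse inequality let $m^{(0)}=m$, and let $m^{(i)}$ be given by \eqref{dyadic} with $t=2^{-i}T_m$. Then $m^{(i)}\to0$. By \eqref{gap} and Theorem \ref{T3},
$$m^{(i)}-m^{(i+1)}\le C'2^{-i}T_m\,w(2^{-i}T_m).$$
Summing over $i$ proves \eqref{mI}.

Now let $t\le c'$ and $h=tI(t)$. Choose $m$ with $t\le T:=T_m<2t$. Let $x^*$ be the center of mass of $Z_m$, and let $\tau=\tau_m$. This $\tau$ satisfies \eqref{slide}. By \eqref{mI},
$$mT\sim h,\qquad u(x^*)<mT\le C'h.$$

\emph{The outer inclusion.} If $x\in S_h$ and $x_n>T$, then $x\notin Z_m$, so $mx_n\le u(x)<h$. Hence $x_n\le C't$ in $S_h$.

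For the tangential directions we use a second slope. Since $h_{m_0}\ge c'$, there is $m^+\in(0,m_0]$ with $h_{m^+}=h$. Then $S_h\subset\{u_{m^+}<h_{m^+}\}$ and $R(T_{m^+})^2\sim h$. By Theorem \ref{T3},
$$|x'-\tau_{m^+}x_n|\le C'h^{1/2}\quad\text{in }S_h.$$
By convexity $c'x^*\in S_h$, and evaluating at this point gives $|\tau-\tau_{m^+}|\le C'h^{1/2}/t$. Therefore $S_h\subset C'\cE(h^{1/2},t,\tau)$.

\emph{The inner inclusion.} Let $x\in\overline\Om\cap\beta\cE(h^{1/2},t,\tau)$ with $\beta$ small. Continue the segment from $x^*$ through $x$ until it meets $\p\Om$ at $\bar x$, so that $x=(1-\theta)\bar x+\theta x^*$. Then
$$\theta\le(n+1)\beta,\qquad\bar x_n\le\beta T,\qquad|\bar x'-\tau\bar x_n|\le2\beta h^{1/2}.$$
By \eqref{ball}, $\bar x_n\le|\bar x|^2/(2\rho)$, and hence $\bar x_n\le C(\beta T)^{1/2}|\bar x|$. Using Proposition \ref{basic}(a), we get
$$|\bar x|\le2\beta h^{1/2}+(1+|\tau|)\bar x_n\le2\beta h^{1/2}+C\beta^{1/2}|\bar x|.$$
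Thus $|\bar x|\le4\beta h^{1/2}$. By convexity,
$$u(x)\le16\mu^{-1}\beta^2h+C'\beta h<h$$
if $\beta\le c'$.

Finally, suppose $(D_\kappa)$ holds with $\kappa<0$. Since $R(T)^2\le T^2w(T)\le Ch$, we have $|\tau|\le C'h^{1/2}/t$, so $\tau$ can be replaced by $0$. The two-sided bound for $u$ restates the inclusions, because $tI(t)$ is doubling and $I$ is increasing. \qed

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize as in Case II at the point of contact. This changes $u_n(y)$ by a bounded amount, which is harmless because $M(0+)=\infty$. The function
$$u(x)-u(y)-\nabla u(y)\cdot(x-y)-\bar h$$
is nonnegative on $\p\Om$ and vanishes at $0$. Since $|\varphi|\le C|x|^2$, it must equal $u_m$ with $m=u_n(y)$. Thus $S_{\bar h}(y)=Z_m$, $\bar h=h_m$, and $y$ minimizes $u_m$.

By \eqref{two}, the oscillation of $u$ in $\overline{B_t(y)}$ is at most $C\cM(t)$. Hence $t|\nabla u(y)|\le C\cM(t)$. Evaluating $u_m\ge0$ at the boundary point nearest to $y$, we get $\bar h\le C\cM(t)$. As $h_{m_0}\ge c'$, it follows that $m\le m_0$ when $t\le c'$.

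Theorem \ref{T3} now applies and gives $t=d(y)\sim T_m$. All the assertions follow from that theorem, from $|m|\sim M(T_m)$, and from the doubling of $M$, $H$ and $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In (i) take $w=1/t$. Then $M=L^{1/n}$, $H=tL^{\frac1n-1}$ and $R^2=t/L$, and $(D_{-1/2})$ holds. The statement about sections is Theorem \ref{T2}.

In (ii) take $w=t^{-1}L^{-1/(n+1)}$, which is admissible and satisfies $(D_{-1/2})$. Then $M\sim L^{1/(n+1)}$, and the functions in \eqref{V} satisfy $|V^\pm|\sim dM(d)\sim1/w(d)$. Hence
$$\det D^2V^-\ge c'/|V^-|,\qquad\det D^2V^+\le C'/|V^+|.$$
Comparison on the sets $\{u<C'V^-\}$ and $\{u>c'V^+\}$ gives $C'V^-\le u\le c'V^+$. So $|u|^{-1}\sim w(d)$, and Theorem \ref{T2} applies.

In both cases $\tau=0$, $R^2\sim t/L$ and $H/t^2\sim M/(tL)$. Let $t=d(y)$ be small, and put $D=\operatorname{diag}(R(t),\dots,R(t),t)$ and
$$U(z)=\bar h^{-1}\big(u(y+Dz)-u(y)-\nabla u(y)\cdot Dz\big).$$
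By Theorem \ref{T2} and the identity $H^n=t^2wR^{2(n-1)}$,
$$B_{c'}\subset\{U<1/2\}\subset B_{C'},\qquad\det D^2U\sim1\quad\text{in }\{U<1/2\}.$$

We have $f=g/\psi$, where $g$ is positive and H\"older continuous and $\psi$ is concave: $\psi=d$ in (i) and $\psi=|u|$ in (ii). On $\{U<1/2\}$, $\psi$ is comparable to its value at $y$. By Aleksandrov's maximum principle, $\{U<1/4\}$ is at distance at least $c'$ from the boundary of $\{U<1/2\}$. By concavity, $\psi(y+Dz)/\psi(y)$ is therefore uniformly Lipschitz in $\{U<1/4\}$. So $\det D^2U$ is uniformly H\"older continuous there, and Caffarelli's interior $C^{2,\alpha}$ estimate \cite{C} gives $D^2U(0)\sim\mathrm{Id}$. Since $t\le C'R(t)$, this says that
$$D^2u(y)\sim M(t)\,\mathrm{Id}+\frac{H(t)}{t^2}\,e_n\otimes e_n.$$

It remains to replace $e_n$ by $\nabla d(y)$. Since $0\in\p S_{\bar h}(y)$, we have $|y|\le C'R(t)$. As $d$ is $C^2$ near $\p\Om$, it follows that $|\nabla d(y)-e_n|\le C'R(t)$. The replacement is allowed because $HR^2/t^2=MR^4/t^2\le CM$.
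\end{proof}

\end{document}
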